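# Optimal hitting- and return-time estimates for φ-mixing processes, and positivity of the potential well

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abadi, Amorim and Gallo approximated the hitting and return times of an $n$-cylinder $A$ by exponential laws scaled by the potential well, with an error containing the mixing coefficient at a lag of order $n$. We replace this lag by $e^{cn}$, remove their additional hypothesis, and obtain two-sided estimates at all times. We also prove their conjecture that the potential well is uniformly positive for every φ-mixing process. With a freely chosen scaling parameter, we obtain the hitting-time error $\mu(A)\big(1+\sum_{k\le 1/\mu(A)}\phi(k)\big)$. Examples on four letters show that these rates are optimal.

## 1. Setting and known results

Let $\mu$ be a probability on $\mathcal A^{\mathbb N}$, with $\mathcal A$ countable, invariant under the shift $\sigma$. Let $\mathcal F_i^j$ be generated by the coordinates $X_i,\dots,X_j$. We exclude the constant process, so $\lambda:=\max_a\mu(X_0=a)<1$. For $k\ge1$ put

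$$\phi(k)=\sup|\mu(F\mid E)-\mu(F)|,\qquad \psi(k)=\sup\Big|\frac{\mu(E\cap F)}{\mu(E)\mu(F)}-1\Big|,$$

with suprema over $i\ge0$ and non-null $E\in\mathcal F_0^i$, $F\in\mathcal F_{i+k}^\infty$. Both sequences are nonincreasing, and $\phi\le\min\{1,\psi\}$. The measure is φ-mixing if $\phi(k)\to0$, and ψ-mixing if $\psi(k)\to0$. It has *complete grammar* if all words have positive measure.

An $n$-cylinder is a set $A=\{X_0^{n-1}=a_0^{n-1}\}$ with $p:=\mu(A)>0$. Write $\mu_A=\mu(\cdot\mid A)$ and $T(x)=\inf\{j\ge1:\sigma^jx\in A\}$. Times are integers. Define

$$S(t)=\mu(T>t),\qquad R(t)=\mu_A(T>t),\qquad h(t)=R(t)/S(t),$$

so that $S(t)=R(t)=1$ for $t\le0$. The two shortest possible return times are

$$\tau=\min\{j:\mu_A(T=j)>0\},\qquad n_A=\min\{j>\tau:\mu_A(T=j)>0\}.$$

The *potential well* is $\rho=R(\tau)$.

The letter $C$ and the symbol $O(\cdot)$ denote absolute constants. The positive constants $K,c,n_0$ may depend on $\mu$, but never on $A$ or $t$. We do not track their numerical values.

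**The potential well as parameter.** The best result I know is Theorem 1 of Abadi, Amorim and Gallo [AAG], which corrects and extends [AV]. Let $A^{(w)}$ be the suffix of $A$ of length $\min\{w,n\}$, let $g_0+1$ be the first lag at which $\psi$ is finite, and set $\phi(0)=1$. Their error terms are

$$\varepsilon^\circ_\phi=\min_{1\le w\le n_A}\{(n+\tau)\mu(A^{(w)})+\phi(n_A-w)\},\qquad \varepsilon^\circ_\psi=n\mu(A^{(n_A-g_0)})+\psi(n).$$

They assume either ψ-mixing, or φ-mixing together with $\sup_A\tau p\to0$ as $n\to\infty$. For large $n$ and $t\le1/(2p)$ they obtain

$$|S(t)-e^{-\rho pt}|\le K(\tau p+\varepsilon^\circ pt),\qquad |R(t)-\rho e^{-\rho p(t-\tau)}|\le K\varepsilon^\circ\quad(t\ge\tau).$$

For larger $t$, both differences are at most $K\varepsilon^\circ pt\,e^{-(\rho-K\varepsilon^\circ)pt}$. This gives no lower bound on $S$ or $R$ when $\varepsilon^\circ pt$ is large. They also prove that $\rho$ is bounded away from zero for large $n$ if $\mu$ is ψ-mixing or $\sum\phi(k)<\infty$. They conjecture that summability is unnecessary.

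**A free parameter.** For ψ-mixing or summably φ-mixing measures, Abadi [A04] obtained a hitting-time error governed by $\inf_{g\ge n}\{gp+\psi(g)\}$ or $\inf_{g\ge n}\{gp+\phi(g)\}$, respectively. The exponential law itself holds under α-mixing [AS]. Finer estimates are available under a spectral gap [K], which we do not assume.

**Escape rates.** Local escape rates of φ-mixing measures were identified in [HY] and [DHY], and intermediate time scales were treated in [Sh]. These works allow more general holes than cylinders, but require at least $\phi(k)\le Kk^{-a}$ with $a>1$.

## 2. Results

Put $\kappa(g)=\mu_A(\tau<T\le g)$ and

$$\varepsilon_\phi=\min_{k\ge1}\{\kappa(n+k)+(n+k)p+\phi(k)\},\qquad \delta_\phi=p\Big(1+\sum_{1\le k\le1/p}\phi(k)\Big),$$

$$\varepsilon_\psi=\kappa(2n)+\delta_\psi,\qquad \delta_\psi=p\Big(n+\sum_{1\le k\le1/p}\min\{1,\psi(k)\}\Big).$$

**Theorem A.** *Let $\mu$ be φ-mixing. Every $n$-cylinder, $n\ge1$, satisfies*

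$$\rho\ge\rho_*:=\max_{k\ge1}\frac{1-\lambda-\phi(k)}{k}>0,\qquad \tau p\le\varepsilon_\phi\le Ke^{-cn}+\phi(\lceil e^{cn}\rceil).\tag{1}$$

*For $n\ge n_0$ and $\varepsilon=\varepsilon_\phi$,*

$$\big|\log S(t)+p\min\{t,\tau\}+\rho p(t-\tau)_+\big|\le C\varepsilon\,pt\qquad(t\ge0),\tag{2}$$

$$\big|\log (R(t)/\rho)+\rho p(t-\tau)\big|\le K\varepsilon(1+pt)\qquad(t\ge\tau),\tag{3}$$

$$|h(t)-\rho|\le C\sqrt\varepsilon\qquad(t\ge\tau).\tag{4}$$

*If $\mu$ is ψ-mixing, then (2) and (3) also hold with $\varepsilon=\varepsilon_\psi$, and the right side of (4) can be replaced by $C\varepsilon_\psi$.*

The first part of (1) proves the conjecture of [AAG]. The second shows that their additional hypothesis always holds.

Since $|e^x-1|\le|x|e^{|x|}$, estimates (2) and (3) imply their inequalities, up to constants, with $\varepsilon$ in place of $\varepsilon^\circ$. At the end of Section 4 we check that

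$$\varepsilon_\psi\le K\varepsilon_\psi^\circ\quad(n>2g_0),\qquad \varepsilon_\phi\le2\varepsilon_\phi^\circ+n_Ap.$$

With complete grammar, $\varepsilon_\phi\le3\varepsilon^\circ_\phi$ and $\varepsilon^\circ_\phi\ge\phi(n)$.

**Theorem B.** *Let $\mu$ be φ-mixing, $n\ge n_0$, and $\theta=h(\lfloor1/p\rfloor)$. For all $t\ge1$,*

$$|\log S(t)+\theta pt|\le K\delta_\phi(1+pt),\qquad |S(t)-e^{-\theta pt}|\le K\delta_\phi,$$

$$|R(t)-\theta e^{-\theta pt}|\le K\big(\delta_\phi+e^{-ct}+\phi(\lceil t/4\rceil)\big).$$

*If $\mu$ is ψ-mixing, then $\gamma=-\lim_t t^{-1}\log S(t)$ exists and $\sup_{t\ge0}|\log S(t)+\gamma t|\le C\delta_\psi$.*

For mixing coefficients of order $k^{-a}$, with $a>0$ and $a\ne1$, the errors compare as follows, up to constants.

| Parameter | Previous error term | New error term |
|---|---|---|
| Potential well, φ-mixing | at least $n^{-a}$ (complete grammar) | $e^{-cn}$ |
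| Potential well, ψ-mixing | at least $n^{-a}$ | $\kappa(2n)+np+p^{a}\le Ke^{-cn}$ |
| Free (hitting times) | $p^{a/(1+a)}$, if $a>1$ or ψ-mixing | $p^{\min\{a,1\}}$ |

**Theorem C (optimality).** *Let $r:[1,\infty)\to(0,1]$ decrease to $0$, with $x^br(x)$ nondecreasing for some $b\in(0,1)$. Each of the following is realised by a measure on four letters with complete grammar and by $n$-cylinders $A_n$, for infinitely many $n$.*

*(a) We have $\psi(k)\le Kr(k)$ for all $k$, $\mu(A_n)=4^{-n}$, and $\delta_\phi\le\delta_\psi\le\varepsilon_\psi\le Kr(4^n)$, while*
$$\inf_{\gamma\ge0}\sup_{t\ge0}|S(t)-e^{-\gamma t}|\ge c\,r(4^n).$$

*(b) Given any numbers $0<p_n\le16^{-n}$, we have $\phi(k)\le Kr(k)$ for all $k$, $\mu(A_n)=p_n$, and $\kappa(2n)\le2n4^{-n}$, while*
$$\sup_{t\ge\tau}|R(t)-\rho e^{-\rho p(t-\tau)}|\ge c\,r(4^n).$$

*Here $K$ and $c$ depend only on $r$.*

By (a), the errors $\delta_\phi,\delta_\psi,\varepsilon_\psi$ are attained up to constants, and the lag $e^{cn}$ in (1) cannot be made superexponential. By (b), with $p_n$ very small, the φ-analogue of $\varepsilon_\psi$ is not a valid error term for the potential well.

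For summable $\phi$, Theorem B gives a hitting-time error of order $p$, and this is also optimal. Take a fair coin and $A=0^n$. An error $o(p)$ at $t=1$ would force $\gamma\sim p$, whereas $S(1/p)\to e^{-1/2}$ by (2). We do not claim that the square root in (4) is optimal.

**Corollary D (escape rates without a mixing rate).** *Let $\mu$ be φ-mixing, and let $x$ be a point all of whose cylinders $A_n=A_n(x)$ have positive measure. Put*
$$\Gamma_n(t)=-\frac{\log\mu(T_{A_n}>t)}{t\mu(A_n)}.$$
*Then $\liminf_t\Gamma_n(t)$, $\limsup_t\Gamma_n(t)$, and $\Gamma_n(t_n)$ for any $t_n\to\infty$ all equal $\rho(A_n)+o(1)$ as $n\to\infty$.*

*If $x$ is not periodic, $\rho(A_n)\to1$. If $x$ has minimal period $q$, then $\rho(A_n)=1-\mu(A_{n+q})/\mu(A_n)$ for large $n$.*

**Method.** We use blocks of length of order $1/p$, as in Galves and Schmitt [GS], and the ratio $h$, as in [AV]. Two ingredients produce the gain. First, instead of deleting a gap between blocks, we decompose according to the position of a visit, which averages the mixing coefficients. Second, we use the exponential decay of cylinders ([A01], [AAG, Lemma 1]) conditionally on an arbitrary past.

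## 3. An estimate for arbitrary events

In this section $A$ is any measurable set with $p=\mu(A)>0$. Put $\xi_j=1_A\circ\sigma^j$ and

$$N(u,v]=\{\xi_j=0\text{ for all }u<j\le v\}.$$

Let $\mathcal G_i^j$ be generated by $\xi_i,\dots,\xi_j$, and let $\phi_A$ be the φ-coefficients of the process $(\xi_j)$. By stationarity, $S(t+1)=\mu(\xi_0=\dots=\xi_t=0)$. Hence

$$S(t)-S(t+1)=pR(t)\qquad(t\ge0).\tag{5}$$

**Lemma 1.** *For $\ell\ge0$ let $D(\ell)=2\phi_A(\ell+1)+p\sum_{k=1}^{\ell}\phi_A(k)$. Suppose that $V=S$ and $s\ge0$, or that $V=R$ and $s\ge2\ell$. Then for all $t\ge0$,*

$$|V(s+t)-V(s)S(t)|\le D(\ell)\,V(s-2\ell).$$

*Proof.* Let $\nu=\mu$ or $\mu_A$, respectively. Put $B=N(s,s+t]\in\mathcal G_{s+1}^\infty$ and $J=\{j\ge1:s-\ell<j\le s\}$. Apply the definition of $\phi_A$ to $B$ and each term of

$$1_{\{T>s\}}=1_{\{T>s-\ell\}}-\sum_{j\in J}1_{\{T=j\}}.$$

This gives

$$|V(s+t)-V(s)S(t)|\le\phi_A(\ell+1)V(s-\ell)+\sum_{j\in J}\phi_A(s+1-j)\,\nu(T=j).$$

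Let $H=\max_{j\in J}\phi_A(s+1-j)\xi_j$, with $H=0$ if $J$ is empty. The last sum is at most $\int_{\{T>s-2\ell\}}H\,d\nu$.

The function $H$ takes values in $[0,1]$ and depends only on the $\xi_j$ with $j\ge s-\ell+1$. Applying the definition of $\phi_A$ to its level sets bounds the integral by

$$V(s-2\ell)\Big(\int H\,d\mu+\phi_A(\ell+1)\Big).$$

If $s<2\ell$, then $\nu=\mu$ and this bound is trivial. Finally, $\int H\,d\mu\le p\sum_{k=1}^\ell\phi_A(k)$. ∎

**Proposition 2.** *Suppose that $d:=p\big(1+\sum_{1\le k\le1/p}\phi_A(k)\big)\le2^{-10}$. Then $S>0$ and $h\le8$. With $\theta=h(\lfloor1/p\rfloor)$, for all $t\ge0$,*

$$|\log S(t)+\theta pt|\le Cd(1+pt),\tag{6}$$

$$|h(t)-\theta|\le C\Big(\phi_A(\lfloor t/2\rfloor+1)+\min\{d(1+pt),\sqrt d\}\Big).\tag{7}$$

*Proof.* Let $m=\lfloor1/(8p)\rfloor$. Since $p\le d$, we have $1/16\le mp\le1/8$. By monotonicity, $\phi_A(m+1)\le d/(mp)\le16d$. Thus $D(m)\le33d\le1/8$.

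*Step 1: a priori bounds.* We claim that

$$S(s-2m)\le2S(s)\quad\text{for all }s.\tag{8}$$

For $s\le2m$ this follows from $S(s)\ge1-2mp\ge3/4$. For $s>2m$, Lemma 1 and induction give

$$S(s)\ge S(s-2m)S(2m)-D(m)S(s-4m)\ge\big(\tfrac34-\tfrac14\big)S(s-2m).$$

In particular $S>0$. For $t\le2m$ we have $h(t)\le4/3$. For $t>2m$, (5), (8) and the monotonicity of $R$ give

$$2mpR(t)\le S(t-2m)-S(t)\le S(t).$$

So $h\le8$. By (5), $S(t)=\prod_{u=0}^{t-1}(1-ph(u))$, and therefore

$$\log S(t)=-p\sum_{u=0}^{t-1}h(u)+O(tp^2).\tag{9}$$

*Step 2: $h$ varies slowly.* Let $0\le\ell\le m$, $s\ge2\ell$ and $0\le u\le2m$. We have

$$R(s+u)-h(s)S(s+u)=[R(s+u)-R(s)S(u)]-h(s)[S(s+u)-S(s)S(u)].$$

By Lemma 1 and $h\le8$, the right side is at most $16D(\ell)S(s-2\ell)$ in modulus. By (8), $S(s-2\ell)\le4S(s+u)$. Hence

$$|h(s+u)-h(s)|\le64D(\ell).$$

For $t\ge2m$, iterate this with $\ell=m$ to get $|h(t)-h(2m)|\le Cd\,pt$. In particular $|\theta-h(2m)|\le Cd$. For $t\le2m$, take $s=t$, $u=2m-t$ and $\ell=\lfloor t/2\rfloor$. Together these give

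$$|h(t)-\theta|\le C\big(\phi_A(\lfloor t/2\rfloor+1)+d(1+pt)\big)\qquad(t\ge0).\tag{10}$$

*Step 3: proof of (6).* Inserting (10) in (9) gives $\log S(u)=-\theta pu+O(d)$ for $0\le u\le2m$. For such $u$ and any $s\ge0$, Lemma 1 and (8) give

$$\Big|\frac{S(s+u)}{S(s)S(u)}-1\Big|\le\tfrac83D(m)\le88d<\tfrac12.$$

Therefore

$$\log\frac{S(s+u)}{S(s)}=-\theta pu+O(d)\qquad(s\ge0,\ 0\le u\le2m).\tag{11}$$

Summing over at most $1+8pt$ blocks proves (6).

*Step 4: proof of (7).* For $t\le2m$, (10) suffices. Let $t>2m$ and $u=\lceil\sqrt d/p\rceil$. Then $\sqrt d\le pu\le2\sqrt d\le1/16$, so $u\le m$. By (5) and the monotonicity of $R$,

$$1-\frac{S(t+u)}{S(t)}\le pu\,h(t)\le\frac{S(t-u)}{S(t)}-1.$$

By (11), both outer expressions equal $\theta pu+O(d)$. Thus $h(t)=\theta+O(\sqrt d)$. Combined with (10), this proves (7). ∎

## 4. Cylinders

From now on $\mu$ is φ-mixing and $A$ is an $n$-cylinder. Fix $k_0$ attaining the maximum in (1), and put $\beta=\lambda+\phi(k_0)\in(0,1)$.

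**Lemma 3.** *We have $\rho\ge(1-\beta)/k_0=\rho_*$.*

*Proof.* We have $\rho p=\mu(A\setminus\sigma^{-\tau}A)$ and

$$A\setminus\sigma^{-k_0\tau}A\subset\bigcup_{i=0}^{k_0-1}\sigma^{-i\tau}(A\setminus\sigma^{-\tau}A).$$

By stationarity, $1-\mu_A(\sigma^{-k_0\tau}A)\le k_0\rho$. On the other hand, keeping only the last letter of $A$,

$$\mu_A(\sigma^{-k_0\tau}A)\le\mu_A(X_{n-1+k_0\tau}=a_{n-1})\le\lambda+\phi(k_0\tau)\le\beta.\qquad∎$$

**Lemma 4.** *For every $k\ge1$, $\tau p\le(n+k)p+\phi(k)$.*

*Proof.* We may assume $\tau\ge n+k$. The sets $\sigma^{-j}A$ with $n+k-1\le j<\tau$ are, up to null sets, disjoint from each other and from $A$. Their union belongs to $\mathcal F_{n-1+k}^\infty$, has $\mu$-measure $(\tau-n-k+1)p$, and has $\mu_A$-measure zero. So $(\tau-n-k+1)p\le\phi(k)$. ∎

**Lemma 5.** *There are $K_0,c_0>0$, depending only on $\mu$, such that for $i\ge0$, $j\ge1$ and $E\in\mathcal F_0^{i+n-1}$,*

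$$\mu(E\cap\{\xi_{i+j}=1\})\le K_0e^{-c_0\min\{j,n\}}\mu(E).$$

*In particular $p\le K_0e^{-c_0n}$.*

*Proof.* The event $\{\xi_{i+j}=1\}$ prescribes $\ell=\min\{j,n\}$ consecutive coordinates beyond $i+n-1$. Keep only the $k_0$-th, the $2k_0$-th, and so on. Given $E$ and the earlier retained coordinates, each takes its prescribed value with probability at most $\beta$. The resulting bound is $\beta^{\lfloor\ell/k_0\rfloor}\mu(E)$. ∎

**Proof of (1).** By Lemmas 3 and 4, only the upper bound on $\varepsilon_\phi$ remains.

We first recall why $n_A>n/2$. Suppose $x\in A\cap\sigma^{-j}A$ with $\tau<j\le n/2$. Then $x_0^{n+j-1}$ has period $j$ and $x_0^{n-1}$ has period $\tau$. For $0\le i<n$ and $i'=i\bmod j$, we have $i'+\tau<n$, so

$$x_{i+\tau}=x_{i'+\tau}=x_{i'}=x_i.$$

Thus $T(x)\le\tau$, and $j$ is not a first return time.

Lemma 5 now gives $\kappa(g)\le gK_0e^{-c_0n/2}$ for every $g$. Taking $k=\lceil e^{c_0n/4}\rceil$,

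$$\varepsilon_\phi\le2K_0(n+k)e^{-c_0n/2}+\phi(k)\le Ke^{-c_0n/4}+\phi(k).\qquad∎$$

The next lemma shows that the indicator processes of all cylinders are φ-mixing at a common rate.

**Lemma 6.** *We have*

$$\phi_A(k)\le\phi(k-n+1)\quad(k\ge n),\qquad \phi_A(k)\le Ke^{-ck}+\phi(\lceil k/2\rceil)\quad(k\ge1).$$

*Consequently $d\le\varepsilon_\phi$, $d\le\delta_\psi$ and $d\le K\delta_\phi$.*

*Proof.* The first inequality follows from $\mathcal G_0^i\subset\mathcal F_0^{i+n-1}$ and $\mathcal G_{i+k}^\infty\subset\mathcal F_{i+k}^\infty$. It implies the second when $k\ge2n$.

Let $k<2n$, $E\in\mathcal G_0^i$ and $F\in\mathcal G_{i+k}^\infty$. Write $1_F$ as a function of $(\xi_j)_{j\ge i+k}$, and replace the arguments with $j<i+2n$ by zero. This defines an event $F'\in\mathcal G_{i+2n}^\infty$, and

$$|\mu(F'\mid E)-\mu(F')|\le\phi(n+1)\le\phi(\lceil k/2\rceil).$$

Moreover $F\triangle F'\subset\bigcup_{j=k}^{2n-1}\{\xi_{i+j}=1\}$. By Lemma 5, this union has probability at most $K_0\sum_{j\ge k}e^{-c_0j/2}$ under both $\mu$ and $\mu(\cdot\mid E)$. This proves the second inequality.

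The first inequality and $\phi_A\le1$ give $d\le\delta_\psi$, and also $d\le(n+k)p+\phi(k)$ for every $k$. The second gives $d\le K\delta_\phi$. ∎

**Comparison with the error terms of [AAG].** The minimum defining $\varepsilon^\circ_\phi$ is attained at some $w\le\min\{n,n_A\}$. A return at time $j\ge n_A$ forces $A^{(w)}$ to occur at position $j+n-w$. Hence

$$\kappa(n+n_A)\le(n+1)\mu(A^{(w)})+\phi(n_A-w).$$

Choosing $k=n_A$ gives $\varepsilon_\phi\le2\varepsilon^\circ_\phi+n_Ap$.

With complete grammar, $\tau\le n$, and the word $AyA$ with a letter $y\ne a_{n-\tau}$ shows that $n_A\le n+1$. Then $n_Ap\le\varepsilon^\circ_\phi$ and $\phi(n)\le\varepsilon^\circ_\phi$.

Under ψ-mixing, for $n>2g_0$, the same suffix argument gives

$$\kappa(2n)\le2n\big(1+\psi(g_0+1)\big)\mu(A^{(n_A-g_0)}).$$

Also $\delta_\psi\le2np+\psi(n)$. Thus $\varepsilon_\psi\le K\varepsilon^\circ_\psi$.

## 5. Proofs under φ-mixing

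Write $\varepsilon=\varepsilon_\phi$. By (1), $\varepsilon\to0$ uniformly in $A$ as $n\to\infty$. Since $p\le d\le\varepsilon$, Proposition 2 applies for $n\ge n_0$.

**Proof of (2)–(4).** Let $k$ attain the minimum defining $\varepsilon$, and put $g=\max\{\tau,2(n+k)\}$. Then $gp\le2\varepsilon$.

Let $\tau\le t\le g$. Applying φ-mixing to the event of a visit during $(n+k,g]$ gives

$$0\le\rho-R(t)\le\kappa(n+k)+gp+\phi(k)\le3\varepsilon.$$

Also $S(t)\ge1-2\varepsilon$. Thus $h(t)=\rho+O(\varepsilon)$ in this range.

For $t\ge g$, Lemma 6 gives $\phi_A(\lfloor t/2\rfloor+1)\le\phi(k)\le\varepsilon$. Using (7), first at $t=g$ and then at general $t\ge g$, we obtain

$$|\theta-\rho|\le C\varepsilon,\qquad |h(t)-\rho|\le C\min\{\varepsilon(1+pt),\sqrt\varepsilon\}\quad(t\ge\tau).\tag{12}$$

This proves (4).

For $0\le u<\tau$ we have $R(u)=1$ and $S(u)\ge1-\tau p$, so $h(u)=1+O(\varepsilon)$. Together with (9) and (12), this proves (2) for $t\le1/p$. For $t>1/p$, (2) follows from (6), $|\theta-\rho|\le C\varepsilon$ and $\tau p\le\varepsilon\le\varepsilon pt$.

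Enlarge $n_0$ so that (4) gives $h(t)\ge\rho_*/2$ for all $t\ge\tau$. Then $|\log(h(t)/\rho)|\le2|h(t)-\rho|/\rho_*$. Since $R=hS$, (3) follows from (2) and (12). ∎

**Proof of Theorem B under φ-mixing.** The first estimate follows from (6) and Lemma 6.

For large $n$, (12) gives $\theta\ge\rho_*/2$, and the coefficient $Cd$ in (6) is at most $\rho_*/4$. Therefore $(1+pt)S(t)\le K$ and

$$|S(t)-e^{-\theta pt}|\le Cd(1+pt)\,e^{-\theta pt+Cd(1+pt)}\le Kd.$$

Finally, write

$$R(t)-\theta e^{-\theta pt}=(h(t)-\theta)S(t)+\theta\big(S(t)-e^{-\theta pt}\big)$$

and apply (7) and Lemma 6. ∎

**Proof of Corollary D.** By (2), uniformly in $t\ge1$,

$$\Gamma_n(t)=\rho+(1-\rho)\min\{1,\tau/t\}+O(\varepsilon_\phi).$$

If $\sigma^jx\ne x$, then $A_n\cap\sigma^{-j}A_n=\emptyset$ for large $n$. For nonperiodic $x$ we therefore have $\tau\to\infty$, and Lemma 5 gives $1-\rho\le K_0e^{-c_0\min\{\tau,n\}}\to0$.

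If $x$ has minimal period $q$, then for large $n$ we have $A_n\cap\sigma^{-q}A_n=A_{n+q}$ and $\tau=q$. All assertions follow. ∎

## 6. Proofs under ψ-mixing

Write $\delta=\delta_\psi$. By Lemma 5, $\delta\to0$ uniformly in $A$. Take $n$ so large that $\psi(n)<1$ and $\delta$ is smaller than a suitable absolute constant. Then $\tau\le2n$, because $\mu(A\cap\sigma^{-2n}A)\ge(1-\psi(n))p^2>0$.

Proposition 2 applies, so $h\le8$. By (5), for every integer $t$,

$$S(t-u)=S(t)(1+O(up))\qquad(0\le u\le1/p).\tag{13}$$

**Lemma 7.** *If $E\in\mathcal F_0^i$ and $u\ge i+n$, then for every $v$,*

$$\mu(E\cap N(u,v])=\mu(E)S(v-u)(1+O(\delta)).$$

*Proof.* The case $v\le u$ is trivial. Otherwise let $L=\lfloor1/p\rfloor$ and decompose according to the last visit:

$$1_{N(u,v]}=1_{N(u+L,v]}-\sum_{k=1}^{\min\{L,v-u\}}\xi_{u+k}1_{N(u+k,v]}.$$

By (13), the first term has mean at most $CS(v-u)$. The $k$-th summand has mean $pR(v-u-k)\le CpS(v-u)$. These terms are separated from $E$ by lags at least $n+L$ and $n+k$, respectively.

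Since $\psi(n+k)\le\min\{1,\psi(k)\}$, the covariance of $1_E$ and $1_{N(u,v]}$ is at most

$$C\mu(E)S(v-u)\Big(\min\{1,\psi(L)\}+p\sum_{k=1}^L\min\{1,\psi(k)\}\Big)$$

in modulus. By monotonicity, the bracket is at most $3\delta$. ∎

**Completion of Theorem A.** Let $t\ge4n$ and $E=A\cap N(0,2n]\in\mathcal F_0^{3n-1}$. Using $\psi(n)<1$ twice,

$$0\le\mu(E\cap N(4n,t])-pR(t)\le\sum_{j=2n+1}^{4n}\mu\big(A\cap\sigma^{-j}A\cap N(6n,t]\big)\le8np^2S(t-6n).$$

Since $\mu(E)=pR(2n)$, Lemma 7 and (13) yield

$$h(t)=R(2n)+O(\delta)=\rho-\kappa(2n)+O(\delta).$$

For $\tau\le t\le4n$, we have $0\le\rho-R(t)\le\kappa(2n)+4np$ and $S(t)\ge1-4np$.

Hence $h(t)=\rho+O(\varepsilon_\psi)$ for all $t\ge\tau$, while $h(t)=1+O(np)$ for $t<\tau$. Now (9) gives (2) for all $t$, and (3) follows as in Section 5. ∎

**Completion of Theorem B.** Let $s,t\ge0$. In the same way,

$$\begin{aligned}0&\le\mu\big(N(0,s]\cap N(s+2n,s+t]\big)-S(s+t)\\&\le\sum_{j=s+1}^{s+2n}\mu\big(N(0,s-2n]\cap\sigma^{-j}A\cap N(s+4n,s+t]\big)\\&\le8np\,S(s-2n)S(t-4n).\end{aligned}$$

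Lemma 7 and (13) give $S(s+t)=S(s)S(t)(1+O(\delta))$. Thus $\log S+C\delta$ is subadditive and $\log S-C\delta$ is superadditive. By Fekete's lemma, $\gamma$ exists and

$$\log S(t)-C\delta\le-\gamma t\le\log S(t)+C\delta\qquad(t\ge0).\qquad∎$$

## 7. Proof of Theorem C

### Construction

Choose $I=\{n_1<n_2<\cdots\}$ with $n_1\ge2$, $r(4^{n_1})\le1/4$ and $r(4^{n_{j+1}})\le r(4^{n_j})/2$. Put $\eta_n=r(4^n)$ for $n\in I$, and $\eta_n=0$ otherwise. Then $\sum_n\eta_n\le1/2$. Since $r(x)\ge r(1)x^{-b}$, we also have $n4^{-n}=o(r(4^n))$.

Let $(Y_t)_{t\in\mathbb Z}$ be i.i.d., taking the values $0,1,*$ with probabilities $\frac14,\frac14,\frac12$. For $n\ge2$, the word $W_n=1\,0^{n-2}*$ has probability $w_n=2\cdot4^{-n}$ and cannot overlap itself. A star has *level* $n$ if it ends an occurrence of $W_n$. All other stars have level 1.

Fix numbers $\pi_n\in(0,1)$. Given $Y$, replace each star by a sign, independently for different levels. Along the successive stars of level $n$, the signs form the following stationary Markov chain. With probability $\eta_n$ the previous sign is copied. Otherwise a fresh sign is drawn, equal to $+$ with probability $\pi_n$.

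The resulting process on $\{0,1,+,-\}$ is stationary and has complete grammar. Let $\mu$ be its law and $A_n=[1\,0^{n-2}+]$. Then $\mu(A_n)=w_n\pi_n$ and $\tau=n$. Given $A_n$, the variables $(Y_t)_{t\ge n}$ keep their i.i.d. law, so $\kappa(2n)\le nw_n$.

### Counting occurrences

Fix $n\ge2$ and write $w=w_n$. Let $Q_t$ count the occurrences of $W_n$ starting in $[1,t]$. For $z\in[0,1]$ put $G_z(t)=\mathbb E z^{Q_t}$, with $0^0=1$.

An occurrence starting at $t$ is independent of $Q_{t-n}$ and forces $Q_{t-1}=Q_{t-n}$. Hence

$$G_z(t)=G_z(t-1)-(1-z)w\,G_z(t-n)\qquad(t\ge1).$$

As $0\le G_z(t-n)-G_z(t-1)\le nw$, induction gives $0\le(1-(1-z)w)^t-G_z(t)\le ntw^2$. Consequently

$$0\le e^{-(1-z)wt}-G_z(t)\le(n+1)tw^2\qquad(t\ge0).\tag{14}$$

### Mixing coefficients

By approximation it suffices to consider $E\in\mathcal F_0^i$ and $F\in\mathcal F_{i+k}^{l}$ with $l$ finite. Call $(i,i+k)$ the gap and $[i+k,l]$ the window. Put $U=\mathbb P(E\mid Y)$ and $V=\mathbb P(F\mid Y)$.

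The variable $U$ depends only on $(Y_t)_{t\le i}$. The variable $V$ depends only on $Y$ in the window and on the level of the first star in the window. Let $Z$ be the event that $Y$ vanishes throughout the gap, so $\mathbb P(Z)=4^{1-k}$. Then $V1_{Z^c}$ depends only on $(Y_t)_{t>i}$. Therefore

$$\operatorname{Cov}(U,V)=\operatorname{Cov}(U,V1_Z).\tag{15}$$

Let $M_n$ count the occurrences of $W_n$ contained in the gap, and put $\Theta=\sum_{n\ge2}\eta_n^{1+M_n}\le1/2$. Using (14) with $z=\eta_n$ and $t=(k-n)_+$,

$$\mathbb E\Theta\le2\sum_n\eta_ne^{-k4^{-n}}\le4r(k)+2r(k)\sum_{n:\,4^n<k}(k4^{-n})^be^{-k4^{-n}}\le Cr(k).$$

*The φ-coefficients.* Condition on $Y$ and on all signs at sites up to $i$. The level-$n$ chain makes $j_n\ge1+M_n$ steps from its last site before the gap to its first site after it. It copies at all these steps with probability $\eta_n^{j_n}$, and otherwise it has been refreshed. Thus

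$$|\mathbb P(E\cap F\mid Y)-UV|\le U\Theta.$$

Both $\Theta$ and $Z$ are independent of $U$. With (15), this gives

$$\phi(k)\le\mathbb E\Theta+4^{1-k}\le Kr(k)$$

for every choice of $(\pi_n)$.

*The ψ-coefficients when all $\pi_n=1/2$.* Under the same conditioning, the law of the signs in the window has a density with respect to its law given $Y$ alone. This density is a product of factors $1\pm\eta_n^{j_n}$, one for each level present. Hence

$$|\mathbb P(E\cap F\mid Y)-UV|\le UV(e^\Theta-1)\le2UV\Theta.$$

Given $Y$, the probability of a sign pattern in the window is a power of $1/2$ times a product of factors $1\pm\eta_n$, one for each pair of successive stars of the same level. Changing the level of the first star affects only the factor involving that star, if there is one, and this factor lies in $[1/2,3/2]$. Therefore $V\le3V_0$, where $V_0=\mathbb E(V\mid Y_{i+k}^l)$.

The variables $U$, $(\Theta,1_Z)$ and $V_0$ are independent. With (15), we conclude that

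$$\psi(k)\le6\,\mathbb E\Theta+3\cdot4^{1-k}\le Kr(k).$$

### Lower bounds

Let $n\in I$ be large, and write $L=4^n$ and $\eta=\eta_n=r(L)$.

**(a)** Take all $\pi_n=1/2$, so $p=1/L$. The upper bound on $\varepsilon_\psi$ follows from $\kappa(2n)+np\le3n4^{-n}$ and

$$\frac1L\sum_{k\le L}r(k)\le\frac{r(L)}L\sum_{k\le L}(L/k)^b\le\frac{r(L)}{1-b}.$$

Put $z=(1+\eta)/2$. The probability that $j\ge1$ successive level-$n$ signs are all negative is $\frac12z^{j-1}=z^j/(1+\eta)$. Hence

$$S(t)=\frac{G_z(t)+\eta\,G_0(t)}{1+\eta}.$$

By (14),

$$S(2L)-S(L)^2=\frac{\eta}{(1+\eta)^2}\big(e^{-(1-\eta)}-e^{-2}\big)^2+O(n4^{-n})\ge c\eta.$$

For any $\gamma\ge0$, the left side is at most $3\sup_{t\ge0}|S(t)-e^{-\gamma t}|$. This proves (a).

**(b)** Take $\pi_1=1/2$ and $\pi_n=p_n/w_n$ for $n\ge2$. Given $A_n$, the next occurrence of $W_n$ starts in $(n,L]$ with probability $1-G_0(L-n+1)-w_n$. By (14), this is at least $1/2$ for large $n$. Given also $Y$, that occurrence carries the sign $+$ with probability at least $\eta$. Thus

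$$\rho-R(L)=\kappa(L)\ge\eta/2.$$

On the other hand,

$$0\le\rho-\rho e^{-\rho p(L-\tau)}\le pL\le4^{-n}=o(\eta).$$

Subtracting proves (b). ∎

## References

- **[A01]** M. Abadi, *Exponential approximation for hitting times in mixing processes*, Math. Phys. Electron. J. 7 (2001), paper 2.
- **[A04]** M. Abadi, *Sharp error terms and necessary conditions for exponential hitting times in mixing processes*, Ann. Probab. 32 (2004), 243–264.
- **[AAG]** M. Abadi, V. Amorim, S. Gallo, *Potential well in Poincaré recurrence*, Entropy 23 (2021), no. 3; arXiv:2101.12381.
- **[AS]** M. Abadi, B. Saussol, *Hitting and returning to rare events for all alpha-mixing processes*, Stochastic Process. Appl. 121 (2011), 314–323.
- **[AV]** M. Abadi, N. Vergne, *Sharp error terms for return time statistics under mixing conditions*, J. Theoret. Probab. 22 (2009), 18–37.
- **[DHY]** C. Davis, N. Haydn, F. Yang, *Escape rate and conditional escape rate from a probabilistic point of view*, arXiv:2006.06112.
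- **[GS]** A. Galves, B. Schmitt, *Inequalities for hitting times in mixing dynamical systems*, Random Comput. Dynam. 5 (1997).
- **[HY]** N. Haydn, F. Yang, *Local escape rates for φ-mixing dynamical systems*, arXiv:1806.07148.
- **[K]** G. Keller, *Rare events, exponential hitting times and extremal indices via spectral perturbation*, Dyn. Syst. 27 (2012).
- **[Sh]** S. Shaabanian, *Hitting statistics for φ-mixing dynamical systems*, arXiv:2411.09633.
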